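\documentclass[10pt]{amsproc}
\usepackage{amssymb,mathrsfs,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\SP}{\mathscr P}
\newcommand{\SB}{\mathscr B}
\newcommand{\SC}{\mathscr C}
\newcommand{\SD}{\mathscr D}
\newcommand{\shO}{\mathcal O}
\newcommand{\shC}{\mathcal C}
\newcommand{\shD}{\mathcal D}
\newcommand{\shE}{\mathcal E}
\newcommand{\shG}{\mathcal G}
\newcommand{\shI}{\mathcal I}
\newcommand{\shQ}{\mathcal Q}
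\newcommand{\shS}{\mathcal S}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bw}{{\textstyle\bigwedge}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

\begin{document}

\title[The spectral sequence for log Hodge groups]
{The spectral sequence for log Hodge groups\\ and its exact page of degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The log Hodge groups $H^q(X,\Omega^r)$ of an $n$-dimensional toric log Calabi-Yau space are the limit of a spectral sequence built from the toric strata. For spaces of hypersurface type, Ruddat computed its $E_1$ term and proved degeneration at $E_2$ when the outer monodromy polytopes are simplices. We show that, for arbitrary polytopes and $1\le r\le n$, it degenerates at page $\min(r,n+1-r)+1$, and that this is optimal for all $2\le r\le n-1$. For spaces of complete intersection type we compute the $E_1$ term, split the spectral sequence into sectors and prove degeneration at the optimal page $\lfloor (n+3)/2\rfloor$. As an application, we determine for which $n$ and $r$ the affine Hodge groups always inject into the log Hodge groups.
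\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Gross and Siebert \cite{GS1}, \cite{GS2} study a Calabi-Yau variety through a degeneration to a union $X$ of toric varieties. The space $X$ carries a log structure with singularities in codimension two, and its combinatorics is recorded by an integral affine manifold with singularities $B$. The role of Hodge groups is played by the log Hodge groups $H^q(X,\Omega^r)$. When the log structure has toric local models, Felten, Filip and Ruddat \cite{FFR} proved that the log Hodge to de Rham spectral sequence degenerates and that these groups commute with base change in one-parameter families. See \cite{FZ} for other log singularities. This paper is about computing the groups themselves.

Restriction to the toric strata gives a resolution of $\Omega^r$ and hence a different spectral sequence, $E(\Omega^r)\Rightarrow H^\bullet(X,\Omega^r)$. The bottom row of its $E_2$ term consists of the \emph{affine Hodge groups} $H^{r,\bullet}_\aff(X)$, which are cohomology groups of $B$. Gross and Siebert showed that the other rows vanish under a condition slightly stronger than simplicity \cite{GS2}. Ruddat \cite{Ru1} introduced the spaces of \emph{complete intersection type} (c.i.t.) and the subclass of \emph{hypersurface type} (h.t.). For h.t.\ spaces he expressed $E_1$ by toric Jacobian rings, and he proved degeneration at $E_2$ if all outer monodromy polytopes are simplices \cite[Thm.~1.6]{Ru1}. As far as we know, this is still the most general published result on $E(\Omega^r)$. The simplex condition already fails for the standard degeneration of the bicubic threefold in $\PP^2\times\PP^2$.

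We treat arbitrary polytopes and all c.i.t.\ spaces.

\begin{theorem}\label{intro}
Let $X$ be a c.i.t.\ toric log Calabi-Yau space of dimension $n$ in characteristic zero. Let $1\le r\le n$ and $\mu=\min(r,n+1-r)$.
\begin{enumerate}
\item[a)] The $E_1$ term of $E(\Omega^r)$ is given by an explicit formula in multigraded Jacobian rings and monodromy invariant forms on $B$.
\item[b)] The spectral sequence degenerates at $E_{\lfloor (n+3)/2\rfloor}$.
\item[c)] Assume that $X$ is h.t., or that its inner monodromy polytopes are transverse, or that $n\le5$. Then the spectral sequence degenerates at $E_{\mu+1}$. It degenerates at $E_2$ if, in addition, the outer monodromy polytopes are simplices.
\item[d)] For all $n$ and $2\le r\le n-1$ there is a projective h.t.\ space with $d_\mu\neq0$. Hence neither $\lfloor (n+3)/2\rfloor$ nor $\mu+1$ can be lowered.
\end{enumerate}
\end{theorem}

We do not know whether the assumption in c) can be dropped, see Remark~\ref{open}.

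The differentials in d) end in the bottom row, so the natural map $H^{r,r}_\aff(X)\to H^r(X,\Omega^r)$ has a kernel. This corrects \cite[Thm.~1.11~a)]{Ru1}, where the map is stated to be injective for all c.i.t.\ spaces. The inequality $h^{p,q}_\aff(X)\le h^{p,q}(X_t)$ for a general fibre $X_t$ \cite[Cor.~1.12]{Ru1} fails for the bicubic. We prove that injectivity does hold when the outer polytopes are simplices, and for all c.i.t.\ spaces when $r\in\{0,1,n\}$. Related effects are known at conifold points of affine threefolds. Casta\~no-Bernard and Matessi \cite{CM} obtain relations among nodes from tropical $2$-cycles, and Ruddat \cite{Ru2} observes that such points can spoil the duality between tropical cycles and affine cohomology.

The proofs push all sheaves forward along the logarithmic derivatives of the equations of the log singular locus. Each sheaf then becomes the tensor product of a sheaf on a product of projective spaces, which is defined by linear algebra, and a toric semigroup ring. We split the semigroup ring by the decomposition theorem for sheaves on fans \cite{BBFK}, \cite{BL}. The idea of applying that theorem to a semigroup ring acted on by logarithmic derivatives is due to Borisov and Mavlyutov \cite{BM}, see also \cite[\S3]{Bo}. We need a version which is compatible with the gluing of $X$.

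Section~1 contains the definitions, the facts we quote and the precise results. In Section~2 we compute the $E_1$ term. In Section~3 we construct the sectors and bound the number of rows that each occupies. Section~4 contains the examples.

\section{Definitions and main results}

\subsection{Spaces of complete intersection type}
The ground field $\kk$ is algebraically closed of characteristic zero, as in \cite{GS2}. A subscript $\kk$ means $\otimes_\ZZ\kk$, and $\ctr$ denotes contraction. Statement numbers in \cite{Ru1} refer to the arXiv version.

Let $X$ be a positive toric log Calabi-Yau space of dimension $n$ \cite[Def.~4.3, 4.19]{GS1}, with dual intersection complex $(B,\SP)$ and discriminant locus $\Delta$. We write $\iota:B\setminus\Delta\to B$ for the inclusion and $\Lambda,\check\Lambda$ for the local systems of integral tangent and cotangent vectors. A cell $\tau$ has a tangent lattice $\Lambda_\tau$. Its stratum $X_\tau$ is a complete toric variety with character lattice $\check\Lambda_\tau=\Lambda_\tau^\perp$, and it comes with a finite map to $X$. A face inclusion $e:\tau_1\to\tau_2$ embeds $X_{\tau_2}$ as a toric stratum of $X_{\tau_1}$, up to a torus translation given by the gluing data. For an edge $\omega$, let $d_\omega$ be a generator of $\Lambda_\omega$.

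The log singular locus $Z$ is the union of semi-ample Cartier divisors $\widetilde Z_\omega\subset X_\omega$, one for each edge $\omega$. Such a divisor is \emph{non-degenerate} if every vertex of its Newton polytope occurs in its equation and it meets every torus orbit in a smooth or empty hypersurface. Polytopes are \emph{transverse} if the sum of their tangent spaces is direct.

\begin{definition}[{\cite[Def.~1.1, 1.2]{Ru1}}]\label{cit}
The space $X$ is \emph{c.i.t.} if the following hold.
\begin{enumerate}
\item Each $\widetilde Z_\omega$ is a multiple of a non-degenerate divisor $Z_\omega$.
\item For $\tau\in\SP$, let $Z_{\tau,i}$, $i\in I_\tau$, be the distinct non-empty divisors among the $Z_\omega\cap X_\tau$ for edges $\omega\to\tau$. Then their Newton polytopes $\check\Delta_{\tau,i}$ are transverse, and $|I_\tau|\le\min(\dim\tau,n-\dim\tau)$.
\end{enumerate}
It is \emph{h.t.} if moreover $|I_\tau|\le1$ for all $\tau$.
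\end{definition}

The $\check\Delta_{\tau,i}$ are the \emph{outer monodromy polytopes}. They have positive dimension. We choose equations $f_{\tau,i}$ of $Z_{\tau,i}$ such that $0$ is a vertex of $\check\Delta_{\tau,i}$, and denote the span of this polytope by $\check T_{\tau,i}\subset\check\Lambda_{\tau,\kk}$. For $e:\tau_1\to\tau_2$ and $i\in I_{\tau_2}$ we put
$$T_{e,i}=\operatorname{span}\{d_\omega\mid \omega\to\tau_1,\ Z_\omega\cap X_{\tau_2}=Z_{\tau_2,i}\}\subset\Lambda_{\tau_1,\kk}.$$
The non-zero $T_{e,i}$ are the tangent spaces of some of the \emph{inner monodromy polytopes} of $\tau_1$ \cite[Prop.~2.6]{Ru1}. Every $T_{e,i}$ annihilates every $\check T_{\tau_2,j}$. When $e$ is fixed we write $I,Z_i,f_i,\check\Delta_i,\check T_i$ for the data of $\tau_2$, and $T_i=T_{e,i}$.

\begin{definition}
A c.i.t.\ space is \emph{distributive} if each $\Lambda_{\tau,\kk}$ has a basis such that the tangent space of every inner monodromy polytope of $\tau$ is spanned by a subset of it.
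\end{definition}

Such a basis exists for independent subspaces and for any two subspaces. So all spaces in Theorem~\ref{intro}~c) are distributive.

\subsection{The barycentric spectral sequence}
From now on $X$ is c.i.t. Let $\Omega^r$ be the pushforward to $X$ of the sheaf of log $r$-forms on $X\setminus Z$ over the standard log point. Gross and Siebert attach to each $e:\tau_1\to\tau_2$ a torsion-free restriction $\Omega^r_e$ of $\Omega^r$ to $X_{\tau_2}$. In \cite{Ru1} it is written $F_s(e)^*\Omega^r_{\tau_1}/\mathcal Tors$. We use four facts about it.

\begin{enumerate}
\item[(F1)] \cite[Lemma~1.5]{Ru1}. The sheaf $\Omega^r$ has a resolution with terms
$$\SC^p(\Omega^r)=\bigoplus_{\tau_0\to\dots\to\tau_p}\Omega^r_{\tau_0\to\tau_p}.$$
The sum is over chains of proper inclusions, the summands are pushed forward to $X$, and the differential is the alternating sum of restriction maps.

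\item[(F2)] \cite[Prop.~3.17]{GS2}, \cite[Prop.~2.10]{Ru1}. Choose a vertex $v\to\tau_1$ and put $M=\check\Lambda_{v,\kk}$. Then $\Omega^r_e$ is the sheaf of those $\alpha\in\shO_{X_{\tau_2}}\otimes\bw^rM$ for which $t\ctr\alpha$ restricts to zero as a log form on $Z_i$, for all $i\in I$ and $t\in T_i$. That is, $t\ctr\alpha$ lies in the ideal generated by a local equation of $Z_i$ and its differential. By non-degeneracy this is equivalent to
\begin{equation}\label{cond}
\dlog f_i\wedge(t\ctr\alpha)\ \text{ is regular for all } i\in I,\ t\in T_i.
\end{equation}
Here $\dlog f=f^{-1}\sum f_mz^m\otimes m$ for $f=\sum f_mz^m$. With respect to a common vertex, the maps in (F1) restrict the coefficient functions.

\item[(F3)] \cite[Lemma~3.13]{GS2}, \cite[\S4.2]{Ru1}. Let an edge $\omega$ of $\tau_1$ join $v$ and $v'$, and identify $\check\Lambda_v=\check\Lambda_{v'}$ through a maximal cell containing $\tau_2$. Then the two embeddings in (F2) differ by $\alpha\mapsto\alpha\pm\dlog f_\omega\wedge(d_\omega\ctr\alpha)$, where $f_\omega$ is the equation of $\widetilde Z_\omega$ in the chart of that cell.

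\item[(F4)] \cite[\S1.5]{GS1}, \cite[\S4.3, \S5.1]{Ru1}. Let $W_e\subset B$ be the open star of $e$ in the barycentric subdivision. The monodromy in $W_e$ is generated by transvections $\alpha\mapsto\alpha+\check t\wedge(d_\omega\ctr\alpha)$. Here $d_\omega$ is one of the generators of some $T_i$, and $\check t$ runs through suitable non-zero vectors along the edges of $\check\Delta_i$. Thus
$$\Gamma_e:=\Gamma(W_e,\iota_*\bw^\bullet\check\Lambda_\kk)=\{\alpha\in\bw^\bullet M\mid \check T_i\wedge(T_i\ctr\alpha)=0\text{ for all }i\in I\}.$$
The degree $r$ part of $\Gamma_e$ is $H^0(\Omega^r_e)$, and $\Gamma(X,\SC^\bullet(\Omega^r))$ is a \v Cech complex which computes $H^{r,\bullet}_\aff(X):=H^\bullet(B,\iota_*\bw^r\check\Lambda_\kk)$.
\end{enumerate}

The object of this paper is the spectral sequence $E(\Omega^r)$ of the resolution (F1),
$$E_1^{p,q}=\bigoplus_{\tau_0\to\dots\to\tau_p}H^q(X_{\tau_p},\Omega^r_{\tau_0\to\tau_p})\ \Rightarrow\ H^{p+q}(X,\Omega^r),\qquad E_2^{p,0}=H^{r,p}_\aff(X).$$
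For $r=0$ only the bottom row is non-zero.

\subsection{The first page and the last differential}
For $\tau\in\SP$ consider the multigraded ring
$$S(\tau)=\bigoplus_{a\in\NN^{I_\tau}}\Gamma\big(X_\tau,\shO({\textstyle\sum} a_iZ_{\tau,i})\big).$$
The function $1$ and the components of $\dlog f_{\tau,i}$ are sections of $\shO(Z_{\tau,i})$. The \emph{Jacobian ring} $R(\tau)$ is the quotient of $S(\tau)$ by the ideal which these sections generate, for all $i$. We write $|a|=\sum a_i$ and $\supp a=\{i\mid a_i>0\}$.

For $e:\tau_1\to\tau_2$ and $L\subset J\subset I$ put
$$N_{J,L}=\{\alpha\in\Gamma_e\mid \check T_i\wedge\alpha=0\text{ for }i\in J,\ \ T_i\ctr\alpha=0\text{ for }i\in L\}.$$
Let $N_\bullet(e,J)$ be the chain complex with $N_h=\bigoplus_{|L|=h}N_{J,L}$ whose differential is the alternating sum of the inclusions $N_{J,L}\subset N_{J,L\setminus\{i\}}$. We denote its part of exterior degree $c$ by $N^c_\bullet(e,J)$. The following result is proved in Section~\ref{sec-E1}.

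\begin{theorem}\label{E1}
For every c.i.t.\ space and every $e:\tau_1\to\tau_2$,
$$H^q(X_{\tau_2},\Omega^r_e)\ \cong\ \bigoplus_{a\in\NN^I}R(\tau_2)_a\otimes H_{|a|-q}\big(N^{r+|a|}_\bullet(e,\supp a)\big).$$
If $X$ is distributive, only the terms with $|a|=q$ contribute.
\end{theorem}

For $|I|\le1$ this is \cite[Thm.~4.15]{Ru1}. The next theorem is proved in Section~\ref{sec-width} and the one after it in Section~\ref{sec-examples}.

\begin{theorem}\label{deg}
Let $X$ be c.i.t.\ of dimension $n$ and $1\le r\le n$. The differential $d_k$ of $E(\Omega^r)$ vanishes in each of the following cases:
\begin{enumerate}
\item[a)] $k>(n+1)/2$ or $k>n+1-r$;
\item[b)] $X$ is distributive and $k>r$;
\item[c)] $X$ is distributive, all outer monodromy polytopes are simplices and $k>1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sharp}
Let $2\le r\le n-1$ and $\mu=\min(r,n+1-r)$. There is an $n$-dimensional h.t.\ space, the central fibre of a projective toric degeneration with smooth general fibre, for which
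$$d_\mu:E_\mu^{r-\mu,\,\mu-1}(\Omega^r)\to E_\mu^{r,0}(\Omega^r)$$
is not zero.
\end{theorem}

These three statements imply Theorem~\ref{intro}. Their proofs also give the following.

\begin{corollary}\label{affine}
The natural map $H^{r,q}_\aff(X)\to H^q(X,\Omega^r)$ is injective for all $q$ if $r\in\{0,1,n\}$, or if all outer monodromy polytopes of $X$ are simplices. For each $2\le r\le n-1$ there is an h.t.\ space of dimension $n$ for which it is not injective at $q=r$.
\end{corollary}

The proof of \cite[Thm.~1.11~a)]{Ru1} identifies the coboundaries of a total complex that lie in the bottom row with the coboundaries of the bottom row. The two differ by the images of the higher differentials. The facts (F1)--(F4) do not depend on that step. Here is a direct check which uses only (F4).

\begin{example}\label{bicubic}
Degenerate a general hypersurface $X_t$ of bidegree $(3,3)$ in $\PP^2\times\PP^2$ to the toric boundary $X$. Then $B$ is a $3$-sphere, and $\SP$ has $15$ edges and $18$ two-cells, all of them triangles. The graph $\Delta$ joins their barycentres by $54$ segments. By (F4), the stalk of $\iota_*\bw^2\check\Lambda_\kk$ has codimension $2$ in $\bw^2M$ at the barycentres of the $15$ edges, and codimension $1$ on the rest of $\Delta$. Hence
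$$\chi(B,\iota_*\bw^2\check\Lambda_\kk)=3\chi(S^3)-(2\cdot15+18-54)=6.$$
There are no non-zero global sections, since they would be killed by all $d_\omega$ at a vertex. So $h^{2,2}_\aff(X)\ge6$, whereas $h^{2,2}(X_t)=2$.
\end{example}

\section{Cohomology on a stratum}

\subsection{The Gauss map}\label{sec-gauss}
Let $Y$ be a complete toric variety. Let $Z_i=\{f_i=0\}$, $i\in I$, be non-degenerate divisors on it with transverse Newton polytopes $\check\Delta_i$ of dimensions $n_i\ge1$. We define $\check T_i$, $S$ and $R$ as for $Y=X_\tau$.

Let $\epsilon_i$ be the unit vectors of $\ZZ^I$, and let $K$ be the cone generated by the polytopes $\check\Delta_i\times\{\epsilon_i\}$. The ring $S$ is the semigroup ring of $K$, the lattice point $(m,a)$ corresponding to $z^m/\prod f_i^{a_i}$. By transversality, $K$ is, as a real cone, the product of the cones over the $\check\Delta_i$. Its span over $\kk$ is $\bigoplus U_i$ with $U_i=\check T_i\oplus\kk\epsilon_i$.

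Let $F_i\in S_{\epsilon_i}$ be the section $1=f_i/f_i$, and $F=\sum F_i$. For a linear form $\lambda$ on $\bigoplus U_i$, let $\partial_\lambda$ multiply the monomial $(m,a)$ by $\lambda(m,a)$. The ring $A$ of polynomial functions on $\bigoplus U_i$ acts on $S$ through $\lambda\mapsto\partial_\lambda F$. This action is $\NN^I$-graded, and $R=S\otimes_A\kk$.

Let $\PP_i$ be the space of lines in $U_i$. It is the union of $\check T_i$ and a hyperplane $H_i$ at infinity. We write $\vartheta_i$ for the identity of $\check T_i$, viewed as a vector valued function on $\PP_i$ with a simple pole along $H_i$. Non-degeneracy implies that the sections $\partial_\lambda F_i$ have no common zero \cite[Prop.~4.3]{Ba}. So they define a morphism $\phi_i:Y\to\PP_i$ with
$$\phi_i^*H_i=Z_i,\qquad \phi_i^*\vartheta_i=\dlog f_i.$$
On $Z_i$ it is Kapranov's logarithmic Gauss map \cite{Ka}. We call $\phi=(\phi_i):Y\to\PP=\prod\PP_i$ the \emph{Gauss map} and put $\shS=\phi_*\shO_Y$.

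\begin{lemma}\label{gauss}
\begin{enumerate}
\item[a)] $S$ is a free $A$-module of finite rank, and $\shS\cong\bigoplus_aR_a\otimes\shO_\PP(-a)$ is the associated sheaf. Moreover $R^q\phi_*\shO_Y=0$ for $q>0$.
\item[b)] If $R_a\ne0$, then $a_i\le n_i$ for all $i$.
\item[c)] For $J\subset I$, the intersection $\bigcap_{i\in J}Z_i$ has pure codimension $|J|$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The total space of $\bigoplus\shO_Y(-Z_i)$ is proper over $\bigoplus U_i$, and $S$ is its ring of functions. So $S$ is finite over $A$. Both rings have dimension $\dim K$, and $S$ is Cohen-Macaulay by Hochster's theorem. Hence $S$ is free. Its associated sheaf is $\shS$, because $S_a=\Gamma(\shS(a))$ for $a\in\NN^I$. For these $a$, the globally generated line bundle $\phi^*\shO(a)$ on the toric variety $Y$ has no higher cohomology. Taking $a$ large gives $R^q\phi_*\shO_Y=0$.

b) It follows that $\shS(a')$ has no higher cohomology for $a'\in\NN^I$. Suppose that $R_a\neq0$ and $a_i>n_i$. For $a'=a-a_i\epsilon_i$, the sheaf $\shS(a')$ has the summand $\shO(-a_i\epsilon_i)$, whose $H^{n_i}$ is not zero. This is a contradiction.

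c) At a point of the intersection, the differentials of local equations of the $Z_i$ along the torus orbit are non-zero vectors of the independent spaces $\check T_i$. So the intersection has codimension $|J|$ in each orbit that it meets.
\end{proof}

Now fix $v\to\tau_1\stackrel e\to\tau_2$ and take $Y=X_{\tau_2}$. Choose a splitting $M=M'\oplus\bigoplus\check T_i$. In analogy with \eqref{cond} we define
$$\shG^r=\{\alpha\in\shO_\PP\otimes\bw^rM\mid \vartheta_i\wedge(t\ctr\alpha)\text{ is regular for all }i\in I,\ t\in T_i\}.$$

\begin{lemma}\label{push}
We have $\phi_*\Omega^r_e=\shS\otimes\shG^r$ inside $\shS\otimes\bw^rM$, and $R^q\phi_*\Omega^r_e=0$ for $q>0$.
\end{lemma}

\begin{proof}
By the projection formula and Lemma~\ref{gauss}~a), it suffices to show that $L\phi^*\shG^r\to\Omega^r_e$ is an isomorphism. Fix $y\in Y$ and let $J=\{i\mid y\in Z_i\}$. For $i\in J$ choose a local equation $u_i$ of $H_i$ at $\phi(y)$. Then $u_i\vartheta_i$ is a nowhere vanishing local section of $\shO_\PP\otimes\check T_i$. Near $\phi(y)$, the sheaf $\shG^r$ is the kernel of
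$$\alpha\mapsto\big(u_i\vartheta_i\wedge(t\ctr\alpha)\bmod u_i\big)_{i\in J,\ t},$$
where $t$ runs through a basis of $T_i$. Near $y$, the sheaf $\Omega^r_e$ is the kernel of the pullback of this map.

Choose a local automorphism of $\shO_\PP\otimes M$ which fixes $M'$, preserves each $\shO_\PP\otimes\check T_i$ and makes each $u_i\vartheta_i$ constant. It commutes with contraction by the $T_i$. After applying it, our map is the pullback under $u=(u_i)_{i\in J}$ of a map of coherent sheaves on $\mathbb A^J$. Let $\mathcal K$ be the kernel of the latter. The map $u$ is smooth. The map $u\circ\phi$ is flat at $y$ by Lemma~\ref{gauss}~c), since $Y$ is Cohen-Macaulay. Thus locally $\shG^r=Lu^*\mathcal K$ and $\Omega^r_e=L(u\circ\phi)^*\mathcal K$.
\end{proof}

\subsection{The $E_1$ term}\label{sec-E1}
On $\PP_i$ consider the graded sheaves
$$\shD_i=\shO\otimes\bw^\bullet\check T_i,\qquad \shC_i=\{\beta\in\shD_i\mid\vartheta_i\wedge\beta\text{ is regular}\}.$$

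\begin{lemma}\label{bott}
Let $0\le a_i\le n_i$. The total cohomology of $\shC_i(-a_i)$ is one-dimensional. It lies in cohomological degree $a_i$ and exterior degree $n_i-a_i$. For $a_i=0$ it is $\det\check T_i\subset H^0(\shD_i)$. For $a_i>0$ all cohomology of $\shD_i(-a_i)$ vanishes.
\end{lemma}

\begin{proof}
The map $\beta\mapsto(\vartheta_i+\epsilon_i)\wedge\beta$ identifies the degree $c$ part of $\shC_i$ with the kernel of the tautological map $\shO\otimes\bw^{c+1}U_i\to\shO(1)\otimes\bw^{c+2}U_i$. By the Euler sequence, this kernel is isomorphic to $\Omega^m_{\PP_i}(m)$ with $m=n_i-c$. By Bott's formula, $H^q(\Omega_{\PP_i}^m(m-a_i))$ is one-dimensional for $q=m=a_i$ and zero otherwise, as long as $0\le a_i\le n_i$. The remaining claims are clear.
\end{proof}

To combine the factors we use a complex which, for $|I|=1$, underlies \cite[Prop.~4.8]{Ru1}. Let $V$ be a vector space with subspaces $V_i$, $i\in I$, and put $V_L=\bigcap_{i\in L}V_i$. Let $g_i:C_i\to D_i$ be linear maps. Place the complexes $(1,-g_i):C_i\to C_i\oplus D_i$ in homological degrees $1$ and $0$. Their tensor product with $V$ has the subcomplex
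\begin{equation}\label{Q}
Q_h=\bigoplus_{\substack{I=I_0\sqcup I_1\sqcup I_2\\ |I_1|=h}}V_{I_1\cup I_2}\otimes\bigotimes_{i\in I_0\cup I_1}C_i\otimes\bigotimes_{i\in I_2}D_i .
\end{equation}

\begin{lemma}\label{linalg}
Assume that $D_i=0$ for $i\in J$ and that $g_i$ is an inclusion for $i\notin J$. For $L\subset J$, let $G_L$ consist of the elements of $V_L\otimes\bigotimes_{i\notin J}D_i$ which, for each $i\notin J$, become zero on passing to $V/V_i$ and $D_i/C_i$. Then the sum maps $C_i\oplus D_i\to D_i$ for $i\notin J$ induce a quasi-isomorphism from $Q_\bullet$ to the complex
$$\bigoplus_{L\subset J,\ |L|=\bullet}G_L\otimes\bigotimes_{i\in J}C_i,$$
whose differential is the alternating sum of inclusions.
\end{lemma}

\begin{proof}
For $i\notin J$ choose a complement $D_i=C_i\oplus D_i'$. The $i$th factor is then the direct sum of three complexes: the first summand $C_i$ in degree $0$, the acyclic complex generated by the term of degree $1$, and $D_i'$. This decomposes $Q_\bullet$, because its definition asks for a coefficient in $V_i$ precisely modulo the first of the three. Discard all summands with an acyclic factor. The rest maps isomorphically onto the target, since
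\[G_L=\bigoplus_{I\setminus J=I_0\sqcup I_2}V_{L\cup I_2}\otimes\bigotimes_{i\in I_0}C_i\otimes\bigotimes_{i\in I_2}D'_i.\qedhere\]
\end{proof}

\begin{lemma}\label{N}
Suppose that $J\neq\emptyset$ and $H_h(N^c_\bullet(e,J))\neq0$. Then
$$h\le\max(0,|J|-2)\qquad\text{and}\qquad 1+\sum_{i\in J}n_i\le c\le n.$$
If $X$ is distributive, then $h=0$.
\end{lemma}

\begin{proof}
Replacing every $N_{J,L}$ by $N_{J,\emptyset}$ gives an acyclic complex which contains $N_\bullet$. If $N'_\bullet$ is the quotient, then $H_h(N_\bullet)=H_{h+1}(N'_\bullet)$. This vanishes for $h\ge|J|$. For $|J|\ge2$ the top differential of $N'_\bullet$ is injective, because $N_{J,J}=\bigcap_{i\in J} N_{J,J\setminus\{i\}}$. This proves the bound on $h$.

Every element of $N_{J,\emptyset}$ is divisible by the product of the $\det\check T_i$, $i\in J$. So $N^c_\bullet=0$ for $c<\sum_Jn_i$. For $c=\sum_Jn_i$, all $N^c_{J,L}$ are the line spanned by this product, and the complex is acyclic. Clearly $c\le\dim M=n$.

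If $X$ is distributive, there is a basis of $M$ such that each $\check T_i$ is spanned by basis vectors and each $T_i$ by dual basis vectors. The $N_{J,L}$ are then common kernels of operators which send distinct wedge monomials to zero or, up to sign, to distinct wedge monomials. So they are spanned by monomials. A monomial in $N_{J,\emptyset}$ lies in $N_{J,L}$ exactly when $L$ is contained in a certain set $L_0$. It contributes an acyclic summand if $L_0\ne\emptyset$, and a summand in degree $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E1}]
Lemmas~\ref{gauss} and \ref{push} give
\begin{equation}\label{tensor}
H^q(Y,\Omega^r_e)=H^q(\PP,\shS\otimes\shG^r)\cong\bigoplus_aR_a\otimes H^q(\PP,\shG^r(-a)),
\end{equation}
where $0\le a_i\le n_i$. Put $V=\bw^\bullet M'$ and $V_i=\{\alpha\in V\mid T_i\ctr\alpha=0\}$. Then $\shO_\PP\otimes\bw^\bullet M$ is the tensor product of $V$ and the $\shD_i$. In the $i$th condition defining $\shG=\bigoplus_r\shG^r$, the contraction acts on $V$ and the wedge product acts on $\shD_i$. So this condition says that $\alpha$ becomes zero on passing to $V/V_i$ and $\shD_i/\shC_i$.

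Form the complex $\shQ_\bullet$ as in \eqref{Q} from the inclusions $\shC_i\subset\shD_i$, using external tensor products. Lemma~\ref{linalg} with $J=\emptyset$, applied on products of affine open sets, shows that $\shQ_\bullet$ resolves $\shG$. By Lemma~\ref{bott} and the K\"unneth formula, each $\shQ_h(-a)$ has cohomology only in degree $|a|$. Therefore
$$H^q(\PP,\shG(-a))=H_{|a|-q}\big(H^{|a|}(\PP,\shQ_\bullet(-a))\big).$$
The complex on the right is again of the form \eqref{Q}, with $C_i=H^{a_i}(\shC_i(-a_i))$ and $D_i=H^{a_i}(\shD_i(-a_i))$. Lemma~\ref{linalg} applies to it with $J=\supp a$.

For $i\notin J$, the map $g_i$ is the inclusion $\det\check T_i\subset\bw^\bullet\check T_i$. So the $i$th condition on $G_L$ reads $\check T_i\wedge(T_i\ctr\alpha)=0$. For $i\in J$ we identify the line $C_i$ with $\det\check T_i$, which raises the exterior degree by $a_i$. Multiples of $\det\check T_i$ satisfy the $i$th condition in (F4) automatically. Hence $G_L\otimes\bigotimes_{i\in J}C_i$ becomes $N_{J,L}$, and degree $r$ becomes degree $r+|a|$. This proves the formula. The last statement follows from Lemma~\ref{N}.
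\end{proof}

\section{Sectors and degeneration}

\subsection{A functorial decomposition of the semigroup rings}
We return to the setting of Section~\ref{sec-gauss}. A face $\theta$ of $K$ is a tuple $(\theta_i)$ of possibly empty faces of the $\check\Delta_i$. We put
$$I(\theta)=\{i\mid\theta_i\ne\emptyset\},\qquad s(\theta)=|I(\theta)|,\qquad\delta(\theta)=\sum_{i\in I(\theta)}\dim\theta_i.$$
Let $S(\theta)$ be the semigroup ring of $\theta$, viewed as a quotient of $S$. The action of $A$ on it factors through the ring $A(\theta)$ of polynomial functions on the span of $\theta$. As in Lemma~\ref{gauss}, $S(\theta)$ is free over $A(\theta)$. Put $R(\theta)=S(\theta)\otimes_{A(\theta)}\kk$. Following \cite{Ba} and \cite{BM}, let $R_1(\theta)\subset R(\theta)$ be the image of the ideal spanned by the monomials in the relative interior of $\theta$. We write $R_1(\theta)_j$ for its part of total degree $j$. We claim that
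\begin{equation}\label{R1}
R_1(\theta)_j\neq0\quad\Longrightarrow\quad\text{no $\theta_i$ is a point,}\quad s(\theta)\le\delta(\theta),\quad j\le\delta(\theta).
\end{equation}
Indeed, if $\theta_i$ is a point, then $S(\theta)$ is a polynomial ring in $F_i$ over the ring of a smaller face. All interior monomials are divisible by $F_i$, so $R_1(\theta)=0$. If no $\theta_i$ is a point, then $S(\theta)$ is the ring attached to a stratum of $Y$ and the divisors $Z_i$, $i\in I(\theta)$, and Lemma~\ref{gauss}~b) applies.

A \emph{marked cone} is a face $\theta$ of some such $K$, together with $S(\theta)$ and the image of $F$ in it. An \emph{isomorphism} of marked cones has two parts. The first is a linear isomorphism of the cones which respects the lattice points and, up to a bijection of the sets $I(\theta)$, the multidegrees. The second is an isomorphism of algebras which maps each monomial to a multiple of the corresponding monomial and $F$ to $F$.

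The automorphism group of a marked cone is finite. Indeed, an automorphism permutes the rays. Those which fix all rays form a subgroup of the torus, on which the characters $(m,\epsilon_i)$ are trivial for all vertices $m$ of all $\theta_i$. These characters generate a sublattice of finite index.

We use the following result of \cite{BBFK} and \cite{BL}. A bar means reduction modulo the linear functions. For a face $\theta$ of a rational cone there is a unique system $\mathcal L$, up to isomorphism, of free graded $A(\eta)$-modules $\mathcal L(\eta)$ on the faces $\eta$, with restriction maps, such that
\begin{itemize}
\item $\mathcal L(\eta)=0$ for $\eta\not\supset\theta$, and $\mathcal L(\theta)=A(\theta)$;
\item $\overline{\mathcal L(\eta)}\to\overline{\mathcal L(\partial\eta)}$ is bijective for $\eta\supsetneq\theta$, where $\mathcal L(\partial\eta)$ is the limit over the proper faces of $\eta$.
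\end{itemize}
The Hilbert series of $\overline{\mathcal L(\eta)}$ is Stanley's polynomial $g([\theta,\eta];t)$ of the interval in the face lattice \cite{St}. It gives the even intersection Betti numbers of the affine toric variety of $\eta/\theta$. It equals $1$ for a Boolean interval and has degree less than $(\dim\eta-\dim\theta)/2$ for $\eta\ne\theta$. By the K\"unneth formula it is multiplicative for products of cones. The references work over $\mathbb R$. For rational cones the recursive construction of $\mathcal L$ can be done over $\mathbb Q$ and commutes with field extension, so all of this holds over $\kk$.

For a single cone, and without multigrading and isomorphisms, the next statement is due to Borisov and Mavlyutov \cite{BM}, \cite[\S3]{Bo}.

\begin{proposition}\label{decomp}
One can choose, for all marked cones $K$, decompositions of multigraded $A(K)$-modules
$$S(K)=\bigoplus_{\theta\subset K}\ \bigoplus_{j\ge0}S(K)^{\theta,j}$$
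with the following properties.
\begin{enumerate}
\item[a)] They are respected by isomorphisms and by restriction to faces, where $S(K)^{\theta,j}=0$ for $\theta\not\subset K$.
\item[b)] In the total degree, $R(K)^{\theta,j}:=\overline{S(K)^{\theta,j}}$ has Hilbert series $\dim R_1(\theta)_j\cdot t^j\,g([\theta,K];t)$.
\item[c)] Every multidegree $a$ which occurs in $S(K)^{\theta,j}$ satisfies $\sum_{i\in I(\theta)}a_i\ge j$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim K$. It suffices to treat one $K$ in each isomorphism class, invariantly under its automorphisms. The limit $S(\partial K)$ over the proper faces is already decomposed. It is the quotient of $S(K)$ by the ideal $S^\circ$ of interior monomials. So we have an exact sequence
$$0\to R_1(K)\to R(K)\to\overline{S(\partial K)}\to0.$$
Choose multigraded linear sections
$$\sigma_1:\overline{S(\partial K)}\to S(\partial K),\qquad\sigma_2:S(\partial K)\to S(K),\qquad\sigma_3:R_1(K)\to S^\circ$$
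of the natural surjections, such that $\sigma_1$ respects the summands. These conditions persist when we average over the finite automorphism group. So we may take the sections equivariant. Put
$$S(K)^{\theta,j}=A(K)\cdot\sigma_2\sigma_1\big(\overline{S(\partial K)^{\theta,j}}\big)\ \text{ for }\theta\ne K,\qquad S(K)^{K,j}=A(K)\cdot\sigma_3(R_1(K)_j).$$
The direct sum of the generating spaces maps isomorphically onto $R(K)$, and $S(K)$ is free. Hence these modules are free and $S(K)$ is their direct sum. Properties a) and c) hold by construction. Also by construction, the system $\eta\mapsto S(\eta)^{\theta,j}$ has the properties which characterize $R_1(\theta)_j\otimes\mathcal L$. This gives b).
\end{proof}

For $J\subset I(K)$ let $K_J$ be the face obtained by making the components outside $J$ empty. The restriction $S(K)\to S(K_J)$ is bijective in all multidegrees supported in $J$. So a) implies
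\begin{equation}\label{KJ}
S(K)^{\theta,j}_a=S(K_J)^{\theta,j}_a\quad\text{and}\quad R(K)^{\theta,j}_a=R(K_J)^{\theta,j}_a\qquad\text{if }\supp a\subset J.
\end{equation}

\subsection{Splitting the spectral sequence}
A \emph{sector} $\gamma=([\theta],j)$ is an isomorphism class of marked cones together with a degree $j$ such that $R_1(\theta)_j\ne0$. The \emph{untwisted} sector is $([0],0)$. We write $K_\tau,\PP_\tau,\phi_\tau,\shS_\tau$ for the objects attached to $Y=X_\tau$. Let $S(\tau)^\gamma$ be the sum of the $S(K_\tau)^{\theta',j}$ over the faces $\theta'$ isomorphic to $\theta$, and define $R(\tau)^\gamma$ likewise. Then $S(\tau)=\bigoplus_\gamma S(\tau)^\gamma$.

\begin{theorem}\label{sectors}
For every c.i.t.\ space, $E(\Omega^r)$ is, from $E_1$ on, a direct sum of spectral sequences $E(\Omega^r)^\gamma$ indexed by the sectors. The $E_1$ term of $E(\Omega^r)^\gamma$ is given by Theorem~\ref{E1} with $R(\tau_2)^\gamma$ in place of $R(\tau_2)$. The groups $H^q(X,\Omega^r)$ decompose accordingly.
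\end{theorem}

\begin{proof}
Let $\pi_\gamma$ be the projection of $S(\tau)$ onto $S(\tau)^\gamma$. It induces an $\shO_{\PP_\tau}$-linear projection of $\shS_\tau$, which we denote in the same way.

\underline{Step 1:} The Gauss maps are compatible with the strata. Let $e:\tau_1\to\tau_2$. For $i\in I_{\tau_1}$, the stratum $X_{\tau_2}$ determines a non-empty face $\eta_i$ of $\check\Delta_{\tau_1,i}$. If $\eta_i$ is a point, then $Z_{\tau_1,i}$ misses $X_{\tau_2}$, and the $i$th component of $\phi_{\tau_1}$ is constant there. Otherwise $Z_{\tau_1,i}\cap X_{\tau_2}$ is one of the $Z_{\tau_2,i'}$. In this case the $i$th component of $\phi_{\tau_1}$ restricts to the $i'$th component of $\phi_{\tau_2}$, followed by a linear embedding. Different $i$ give different $i'$, by transversality. We obtain $\psi_e:\PP_{\tau_2}\to\PP_{\tau_1}$ with $\psi_e\circ\phi_{\tau_2}=\phi_{\tau_1}|_{X_{\tau_2}}$. The $\phi_\tau$ are surjective by Lemma~\ref{gauss}~a), so the $\psi_e$ are unique and respect composition.

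\underline{Step 2:} The map $\shS_{\tau_1}\to\psi_{e*}\shS_{\tau_2}$ commutes with $\pi_\gamma$. It suffices to check this for the restriction of sections $S(\tau_1)\to S(\tau_2)$. Let $\eta=(\eta_i)$, and let $\eta'$ be obtained from $\eta$ by making the zero-dimensional components empty. As a marked cone, $\eta'$ is isomorphic to $(K_{\tau_2})_J$, where $J$ is the set of all $i'$. The gluing data only rescale the monomials. The restriction factors as
$$S(K_{\tau_1})\to S(\eta)=S(\eta')[F_i\mid\dim\eta_i=0]\xrightarrow{F_i\mapsto1}S(\eta')\hookrightarrow S(K_{\tau_2}).$$
The first map commutes with $\pi_\gamma$ by Proposition~\ref{decomp}~a), and the last one by \eqref{KJ}. So does the middle one, since $\pi_\gamma$ commutes with the inclusion $S(\eta')\subset S(\eta)$ by \eqref{KJ}, and each $F_i$ is the image of an element of $A(\eta)$.

\underline{Step 3:} The action on forms. Choose a vertex $v\to\tau_1$. By Lemma~\ref{push}, the endomorphism $\pi_\gamma\otimes1$ of $\shS_{\tau_2}\otimes\bw^rM$ preserves $\phi_{\tau_2*}\Omega^r_e$. The induced endomorphism does not depend on $v$. Indeed, the restriction to $X_{\tau_2}$ of $\dlog f_\omega$ in (F3) is a constant plus, possibly, a multiple of some $\phi^*\vartheta_i$. So a change of vertex is given by a matrix of rational functions on $\PP_{\tau_2}$. Such a matrix commutes with $\pi_\gamma\otimes1$ at the generic point of $\PP_{\tau_2}$, and $\shS_{\tau_2}$ is torsion-free. Using a common vertex, we now see from (F2) and Step~2 that these endomorphisms commute with all restriction maps in (F1).

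\underline{Step 4:} Conclusion. Let $\mathrm{Gd}^\bullet$ denote the Godement resolution. Since the maps $X_\tau\to X$ are finite, $E(\Omega^r)$ is the spectral sequence of the right hand double complex in
$$\bigoplus_{\tau_0\to\dots\to\tau_p}\Gamma\big(\PP_{\tau_p},\mathrm{Gd}^q\,\phi_{\tau_p*}\Omega^r_{\tau_0\to\tau_p}\big)\ \longrightarrow\bigoplus_{\tau_0\to\dots\to\tau_p}\Gamma\big(X_{\tau_p},\mathrm{Gd}^q\,\Omega^r_{\tau_0\to\tau_p}\big).$$
By Step~1 the arrow is a map of double complexes. By Lemma~\ref{push} it is an isomorphism on $E_1$. By Step~3 the left hand side is the direct sum of the images of the $\pi_\gamma$. The description of the $E_1$ terms follows from \eqref{tensor}.
\end{proof}

\subsection{The rows of a sector}\label{sec-width}

\begin{proposition}\label{rows}
Let $1\le r\le n$, let $\gamma=([\theta],j)$ be a sector and $s=s(\theta)$. If $E_1^{p,q}(\Omega^r)^\gamma\ne0$, then $0\le q\le n-r$ and $q=j+l-h$, with integers $l,h\ge0$ such that
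$$l\le r-1,\qquad 2l\le n-s-\max(s,1),\qquad h-l\le\max(0,s-2).$$
One can take $h=0$ if $X$ is distributive, and $l=0$ if all outer monodromy polytopes are simplices. If both conditions hold, then $q=j$. If $\theta\ne0$, then $q>0$.
\end{proposition}

\begin{proof}
By Theorem~\ref{sectors}, there are $e:\tau_1\to\tau$, a representative $\theta\subset K=K_\tau$ and a multidegree $a$ such that
$$R(K)^{\theta,j}_a\ne0\quad\text{and}\quad H_h(N^{r+|a|}_\bullet(e,J))\ne0,\qquad\text{where }J=\supp a,\ h=|a|-q.$$
Put $l=|a|-j$ and $\delta=\delta(\theta)$. By \eqref{KJ} we have $\theta\subset K_J$ and $R(K_J)_a^{\theta,j}\ne0$. If $a=0$, it follows that $\theta=0$ and $q=j=l=h=0$, and all claims hold. Assume now that $J\ne\emptyset$, and put $n_J=\sum_{i\in J}n_i$.

The interval $[\theta,K_J]$ is the product of the intervals $[\theta_i,\check\Delta_i]$, $i\in J$. The $g$-polynomial of the $i$th factor has degree at most $n_i/2$ if $\theta_i=\emptyset$, and at most $(n_i-\dim\theta_i)/2$ otherwise. It equals $1$ if $\check\Delta_i$ is a simplex. So Proposition~\ref{decomp}~b) and c) give $l=0$ in the case of simplices, and in general
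\begin{equation}\label{l}
0\le|J|-s\le l\le\tfrac12(n_J-\delta).
\end{equation}
By Lemma~\ref{N} we have $r+j+l\ge n_J+1$. Together with $j\le\delta$ from \eqref{R1}, this gives
$$r-1\ge n_J-\delta-l\ge l.$$
By Definition~\ref{cit} we have $n_J\le n-\dim\tau\le n-|J|\le n-\max(s,1)$. Together with $\delta\ge s$ and \eqref{l}, this gives the bound on $2l$.

Lemma~\ref{N} also gives $h\le\max(0,|J|-2)$. With $l\ge|J|-s$ we obtain the bound on $h-l$, and with $|a|\ge|J|$ we obtain $q>0$. Finally, the same lemma shows that $q\le|a|\le n-r$, and that $h=0$ in the distributive case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deg}]
The differential $d_k$ preserves the sectors and lowers $q$ by $k-1$. So it vanishes if the rows of each sector lie in an interval of length less than $k-1$. By Proposition~\ref{rows}, the rows of a sector lie in $[0,n-r]$ and in
$$\big[\,j-\max(0,s-2),\ \ j+\tfrac12\big(n-s-\max(s,1)\big)\,\big].$$
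The second interval has length $(n-1)/2$ for $s=0$, length $(n-2)/2$ for $s=1$ and length $(n-4)/2$ for $s\ge2$. This proves a). In case b) the rows lie in $[j,j+r-1]$. In case c) only the row $j$ occurs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{affine}]
The case $r=0$ is clear. For $r\ge1$, Proposition~\ref{rows} shows that the bottom row belongs to the untwisted sector. It also shows that this sector has no other row if $r=1$, if $r=n$, or if the outer polytopes are simplices. In these cases $E_2^{q,0}=E_\infty^{q,0}$. The second statement follows from Theorem~\ref{sharp}.
\end{proof}

\begin{remark}\label{open}
Put $\kappa=\max(0,\max_\tau|I_\tau|-2)$. Without distributivity, Proposition~\ref{rows} still gives $d_k=0$ for $k>r+\kappa$, and for $k>1+\kappa$ in the case of simplices. We have not decided whether the summand $\kappa$ is needed.
\end{remark}

\section{Non-vanishing differentials}\label{sec-examples}

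\subsection{An affine class from the ambient space}
Let $2\le b\le r$ and $n=r+b-1$, so that $n/2<r<n$. Consider $P=\PP^r\times\PP^b$ with coordinates $x_0,\dots,x_r$ and $y_0,\dots,y_b$. Let $w$ be the product of all coordinates and $X=\{w=0\}$. Let $D=\{f=0\}$ be a general divisor of bidegree $(r+1,b+1)$. Then $X+D$ has simple normal crossings.

The pencil $w=tf$ is a toric degeneration with central fibre $X$ and smooth general fibre, cf.\ \cite[Ex.~4.2]{GS1}. We have $\widetilde Z_\omega=D\cap X_\omega$ for every edge $\omega$. So $X$ is h.t., and $Z=D\cap\operatorname{Sing}X$.

The sheaves $\SB_e=\shO_{X_{\tau_2}}\otimes\bw^r\check\Lambda_{\tau_1}$ are killed by contraction with $\Lambda_{\tau_1}$. By (F2) and (F3) they form a subcomplex $\SB^\bullet\subset\SC^\bullet(\Omega^r)$. Its terms have no higher cohomology. A regular form on a component $X_v$ has no residues along the toric divisors. So the composition of the pullback $\Omega^r_P\to\Omega^r$ with $\Omega^r\to\SC^0(\Omega^r)$ lands in $\SB^0$. Therefore the pullback on cohomology factors as
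$$H^r(P,\Omega^r_P)\to\HH^r(X,\SB^\bullet)=H^r\Gamma(X,\SB^\bullet)\to E_2^{r,0}\to H^r(X,\Omega^r).$$
Write $[D]=h_1+h_2$, where $h_1,h_2\in H^1(P,\Omega^1_P)$ come from the two factors. Put
$$\beta=\sum_{k=0}^b(-1)^kh_1^{r-k}h_2^k\ \in H^r(P,\Omega^r_P),$$
and let $\beta_\aff$ be its image in $E_2^{r,0}$. We show that $\beta_\aff$ dies, but not before page $b$.

\begin{lemma}\label{dies}
The image of $\beta$ in $H^r(X,\Omega^r)$ is zero.
\end{lemma}

\begin{proof}
We have $[D]\cdot\beta=h_1^{r+1}\pm h_1^{r-b}h_2^{b+1}=0$. Since $2r>\dim D$, the Gysin map $H^r(D,\Omega^r_D)\to H^{r+1}(P,\Omega_P^{r+1})$ is injective by the Lefschetz hyperplane theorem. So $\beta|_D=0$, and $\beta$ lifts to $H^r(P,\Omega^r_P(\log D)(-D))$.

Consider the vector bundle of rank $n$ on $X$
$$\shE=\Omega^1_P(\log(X+D))|_X\,\big/\,\shO_X\cdot\dlog(w/f).$$
On $X\setminus D$ it equals $\Omega^1$, because $t=w/f$ there. On the smooth locus of $X$ it is the sheaf of ordinary $1$-forms with log poles along $D\cap X$. These two open sets cover $X\setminus Z$. So there is a natural map $(\bw^r\shE)(-D)\to\Omega^r$ on $X\setminus Z$, and it extends to $X$ by the definition of $\Omega^r$. The pullback $\Omega^r_P(\log D)(-D)\to\Omega^r$ factors through it, as one checks away from $D$. It remains to show that $H^r(X,(\bw^r\shE)(-D))=0$.

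The trivial bundle $\Omega^1_P(\log X)|_X=\shO_X\otimes\kk^{n+1}$ surjects onto $\shE$. The kernel is the line bundle $(\det\shE)^{-1}=\shO_X(-D)$. The Koszul complex therefore gives a right resolution of $(\bw^r\shE)(-D)$ with terms
$$\shO_X(lD)\otimes\bw^{r+1+l}\kk^{n+1},\qquad 0\le l\le n-r.$$
Multiples of $D$ have cohomology on $P$ only in degrees $0$ and $n+1$, and $X\sim D$. Hence $H^q(X,\shO_X(lD))=0$ for $0<q<n$. Since $0<r-l<n$ for all the above $l$, the claim follows.
\end{proof}

\subsection{Survival of the class}

\begin{lemma}\label{survives}
The image of $\beta_\aff$ in $E_b^{r,0}$ is not zero.
\end{lemma}

\begin{proof}
We map $\SC^\bullet(\Omega^r)$ to a complex which detects $\beta_\aff$ and whose spectral sequence has no rows between $0$ and $b-1$.

\underline{Step 1:} The complex. Consider the component $X_v=\{y_0=0\}=\PP^r\times\PP^{b-1}$, and the corresponding splitting $M=M_1\oplus M_2$. For $J\subsetneq\{0,\dots,r\}$, let $Y_J=X_{\tau_J}\subset X_v$ be the stratum where $x_i=0$ for $i\in J$. Let $\shI_J\subset\shO_{Y_J}$ be the ideal of the sections $x_i\,\partial f/\partial x_i$, $i\notin J$. For $J\subset J'$ put
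$$\SD_{J,J'}=\begin{cases}\shO_{Y_{J'}}&\text{if }J=\emptyset,\\ \shI_{J'}&\text{if }J\ne\emptyset,\end{cases}\qquad\qquad\SD^p=\bigoplus_{J_0\subsetneq\dots\subsetneq J_p}\SD_{J_0,J_p}.$$
The alternating sum of restrictions makes $\SD^\bullet$ a complex.

Let $\xi:\bw^rM\to\bw^rM_1\cong\kk$ be the projection. We claim that $\xi$ maps $\Omega^r_e$ to $\SD_{J,J'}$ for $e:\tau_J\to\tau_{J'}$. There is nothing to prove for $J=\emptyset$. Otherwise choose $i\in J$ and consider the edge $\omega=\tau_{\{i\}}$. The vector $d_\omega$ spans the ray of the divisor $x_i=0$. So it lies in $M_1^*=M_2^\perp$, and $\xi$ is contraction by $d_\omega$ followed by $r-1$ further contractions by elements of $M_1^*$. Since $\dim Y_{J'}\ge b-1\ge1$, the ample divisor $D$ meets $Y_{J'}$. So for $\alpha\in\Omega^r_e$, the form $d_\omega\ctr\alpha$ lies locally in the ideal generated by $f$ and $df$, by (F2). Hence $\xi(\alpha)$ lies in the ideal generated by $f$ and its logarithmic derivatives along $\PP^r$. By Euler's formula this ideal is $\shI_{J'}$.

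Applying $\xi$ to the chains of cells $\tau_J$ and discarding all other chains, we obtain a map of complexes $\SC^\bullet(\Omega^r)\to\SD^\bullet$.

\underline{Step 2:} We have $H^q(Y_J,\shI_J)=0$ for $q<b-1$. Put $c=r+1-|J|$, so that $Y_J=\PP^{c-1}\times\PP^{b-1}$. The Gauss map of the ample divisor $D\cap Y_J$ is a finite map onto $\PP^{c+b-2}$. The $c$ generators of $\shI_J$ are pullbacks of independent linear forms, so they form a regular sequence. Their Koszul complex resolves $\shI_J$. In homological degree $l-1$ it has a sum of copies of $\shO_{Y_J}(-lD)$, for $1\le l\le c$. These sheaves have cohomology only in degree $c+b-2$. So $\shI_J$ has none below degree $(c+b-2)-(c-1)=b-1$.

The sheaves $\shO_{Y_J}$ have no higher cohomology. Thus the rows $1,\dots,b-2$ of $E_1(\SD^\bullet)$ vanish, and $E_2^{r,0}(\SD^\bullet)=E_b^{r,0}(\SD^\bullet)$.

\underline{Step 3:} The image of $\beta_\aff$ in $E_2^{r,0}(\SD^\bullet)$ is not zero. Let $\SD_0^\bullet\subset\SD^\bullet$ be the subcomplex of the chains with $J_0=\emptyset$. Since $b\ge2$, Step~2 shows that the two complexes have the same global sections. The terms of $\SD_0^\bullet$ have no higher cohomology, so $E_2^{r,0}(\SD^\bullet)=\HH^r(\SD_0^\bullet)$.

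On a toric chart of $X_v$, the complex $\SD_0^\bullet$ splits into one summand for each monomial. This summand is the augmented cochain complex of the barycentric subdivision of a simplex. The vertices of the simplex are the divisors $x_i=0$ of the chart on which the monomial does not vanish identically. It follows that $\SD_0^\bullet$ resolves
$$\shO_{X_v}\big(-{\textstyle\sum_i}Y_{\{i\}}\big)\cong\Omega^r_{X_v/\PP^{b-1}}.$$
For $J\ne\emptyset$, contraction by $d_\omega$ kills $\SB_e$, so $\xi$ maps $\SB^\bullet$ to $\SD_0^\bullet$. The resulting map $\Omega^r_P\to\Omega^r_{X_v/\PP^{b-1}}$ is the natural one. The image of $\beta$ under it is not zero, because its restriction to a fibre $\PP^r$ is $h_1^r\neq0$.

By Steps~2 and 3, the class $\beta_\aff$ has non-zero image in $E_b^{r,0}(\SD^\bullet)$. So it is not zero in $E_b^{r,0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
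Assume first that $2r\ge n+1$. Take the above space $X$ with $b=n+1-r=\mu$. By Lemmas~\ref{dies} and \ref{survives}, the class $\beta_\aff$ is non-zero in $E_\mu^{r,0}$ and zero in $E_\infty^{r,0}$. By Theorem~\ref{deg}~a), $d_k=0$ for $k>\mu$. So $\beta_\aff$ lies in the image of $d_\mu$.

If $2r<n+1$, then $\mu=r$. Start with the example of dimension $2r-1$ in $\PP^r\times\PP^r$, for which $d_r\ne0$. We raise the dimension one step at a time, by taking the fibre product with the degeneration of a plane cubic to a triangle $C$. The result is a projective toric degeneration with smooth general fibre and central fibre $X\times C$. Its log singular locus is $Z\times C$, so $X\times C$ is h.t. Its cells are the products of the cells for $X$ and for $C$.

Pullback of forms maps the complex $\SC^\bullet(\Omega^r)$ of $X$ to that of $X\times C$. Here a chain of product cells receives the value of its projection, or zero if the projection has a repetition. For a map in the other direction, choose a smooth point $x\in C$, lying on the component with vertex $u$. Keep only the chains of cells $\tau\times\{u\}$ and restrict the forms to $X\times\{x\}$. The composition of the two maps is the identity. So the spectral sequence of $X$ is a direct summand of that of $X\times C$, and $d_r:E_r^{0,r-1}\to E_r^{r,0}$ remains non-zero.
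\end{proof}

\begin{thebibliography}{BBFK}

\bibitem[BBFK]{BBFK} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, L.~Kaup, \emph{Combinatorial intersection cohomology for fans}, Tohoku Math. J. 54 (2002), arXiv:math/0002181.

\bibitem[Ba]{Ba} V.~Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. 69 (1993).

\bibitem[Bo]{Bo} L.~Borisov, \emph{On stringy cohomology spaces}, Duke Math. J. 163 (2014), arXiv:1205.5463.

\bibitem[BM]{BM} L.~Borisov, A.~Mavlyutov, \emph{String cohomology of Calabi-Yau hypersurfaces via mirror symmetry}, Adv. Math. 180 (2003).

\bibitem[BL]{BL} P.~Bressler, V.~Lunts, \emph{Intersection cohomology on nonrational polytopes}, Compositio Math. 135 (2003).

\bibitem[CM]{CM} R.~Casta\~no-Bernard, D.~Matessi, \emph{Conifold transitions via affine geometry and mirror symmetry}, Geom. Topol. 18 (2014), arXiv:1301.2930.

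\bibitem[FFR]{FFR} S.~Felten, M.~Filip, H.~Ruddat, \emph{Smoothing toroidal crossing spaces}, Forum Math. Pi 9 (2021), arXiv:1908.11235.

\bibitem[FZ]{FZ} S.~Felten, M.~Zach, \emph{Log Hodge-de Rham degeneration beyond the toroidal case}, arXiv:2611.19580.

\bibitem[GS1]{GS1} M.~Gross, B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data I}, J. Differential Geom. 72 (2006), arXiv:math/0309070.

\bibitem[GS2]{GS2} M.~Gross, B.~Siebert, \emph{Mirror symmetry via logarithmic degeneration data II}, J. Algebraic Geom. 19 (2010), arXiv:0709.2290.

\bibitem[Ka]{Ka} M.~Kapranov, \emph{A characterization of $A$-discriminantal hypersurfaces in terms of the logarithmic Gauss map}, Math. Ann. 290 (1991).

\bibitem[Ru1]{Ru1} H.~Ruddat, \emph{Log Hodge groups on a toric Calabi-Yau degeneration}, Contemp. Math. 527 (2010), arXiv:0906.4809.

\bibitem[Ru2]{Ru2} H.~Ruddat, \emph{A homology theory for tropical cycles on integral affine manifolds and a perfect pairing}, Geom. Topol. 25 (2021), arXiv:2002.12290.

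\bibitem[St]{St} R.~Stanley, \emph{Generalized $h$-vectors, intersection cohomology of toric varieties, and related results}, Adv. Stud. Pure Math. 11 (1987).

\end{thebibliography}

\end{document}
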